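\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\H{\mathbf{H}}
\def\I{\mathbf{I}}
\def\D{\mathrm{D}}
\def\eps{\varepsilon}
\def\cI{\mathcal{I}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\newcommand{\dist}[2]{\operatorname{d}[#1;#2]}
\numberwithin{equation}{section}

\begin{document}

\title[Marton's conjecture with few summands]{Marton's conjecture with doubly logarithmically many summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite non-empty subset of an abelian group of torsion $m$, with $|A+A|\leq K|A|$. Gowers, Green, Manners and Tao covered $A$ by $(2K)^{O(m^3)}$ cosets of a subgroup $H$ no larger than $A$, and they located $H$ inside $\ell A-\ell A$ with $\ell$ a power of $\log K$. We keep their covering bound and, for every $m$, reduce $\ell$ to $O_m(\log\log 4K)$. The main ingredient is a dimension-free entropy inequality for random walks on groups of torsion $m$. If the step distribution has a fixed proportion of the largest possible entropy in every quotient, then each step removes a fixed proportion of the relative entropy to the uniform distribution.
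\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $m\geq 2$. An abelian group $G$ is said to have \emph{torsion $m$} if $mg=0$ for every $g\in G$. Building on their work~\cite{ggmt1} on $\F_2^n$, Gowers, Green, Manners and Tao~\cite[Theorem 1.1]{ggmt2} proved Marton's conjecture for such groups. If $A\subseteq G$ is finite and non-empty and $|A+A|\leq K|A|$, their theorem gives a subgroup $H$ with $|H|\leq|A|$ such that $(2K)^{O(m^3)}$ cosets of $H$ cover $A$. It also places $H$ inside $\ell A-\ell A$, where
\[ \ell\ll(2+m\log K)^{O(m^3\log m)}. \]
We improve the dependence of $\ell$ on $K$ exponentially.

\begin{theorem}\label{main}
Let $A$ be a finite non-empty subset of an abelian group $G$ of torsion $m$, with $|A+A|\leq K|A|$. Then there is a subgroup $H\leq G$ with $|H|\leq|A|$ such that $(2K)^{O(m^3)}$ cosets of $H$ cover $A$, and such that $H\subseteq\ell A-\ell A$ for some
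\[ \ell\leq e^{O(m^9)}\log\log(4K). \]
\end{theorem}

The exponent $O(m^3)$ is inherited from~\cite{ggmt2}. In fact any covering can be refined, at small cost, to one whose subgroup is filled very quickly by the sumsets of $A$.

\begin{theorem}\label{transfer}
Let $A$ be as in Theorem~\ref{main}, and suppose that $A$ is covered by $M$ cosets of a subgroup $H_0$ with $|H_0|\leq|A|$. Let $0<\beta\leq\frac12$. Then there is a subgroup $H\leq H_0$ such that at most $KM^{1+2\beta}$ cosets of $H$ cover $A$, and such that for every $\ell\geq1$ the set $\ell A$ has relative density at least
\[ M^{-(1-\gamma)^{\ell-1}},\qquad \gamma=e^{-O(m^9/\beta)}, \]
on some coset of $H$.
\end{theorem}

Thus any improvement to the exponent in Marton's conjecture, such as the logarithmic one announced in~\cite{correia}, passes to Theorem~\ref{main}.

For dense sets, if the index is allowed to depend more strongly on $m$, the summands may all be different and their number need not depend on $m$.

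\begin{theorem}\label{dense}
There is an absolute constant $C$ with the following property. Let $A_1,\dots,A_\ell$ be subsets of density at least $\alpha>0$ in a finite abelian group of torsion $m$, where $\ell\geq C\log\log(4/\alpha)$. Then $A_1+\dots+A_\ell$ contains a coset of a subgroup of index at most $\alpha^{-C_m}$, where $C_m=e^{O(m^6)}$.
\end{theorem}

The polynomial Bogolyubov conjecture predicts that a bounded number of summands is enough in these statements. With boundedly many summands, the available bounds on the index are quasi-polynomial. For $A\subseteq\F_2^n$ of density $\alpha$, Sanders~\cite{sanders} found a subspace of codimension $O(\log^4(2/\alpha))$ in $4A$. Fei~\cite{fei} and Hosseini, Kelley and Lovett~\cite{hkl} lowered the exponent $4$ to $3$. The exponent $2$ was reached for $8A$ in~\cite{hkl} and for $12A$ by Polcyn, Reiher and Schoen~\cite{prs}, and both papers discuss other torsions as well. Closer to our approach is the rapid mixing theorem of Doron and Goodman~\cite[Theorem 1.6]{dg}. There, as in~\cite{ggmt2}, each gain of a constant factor multiplies the number of summands by a constant.

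We do not prove the polynomial Bogolyubov conjecture. Appendix~\ref{examples} shows that our number of summands has the correct order in $K$ for the equidistribution that we establish, and that the non-concentration condition we use cannot by itself give bounded $\ell$.

All three theorems come from an entropy inequality. The \emph{deficiency} of a random variable $Y$ with values in a finite group $G$ is $\D[Y]\coloneqq\log|G|-\H[Y]$. (In~\cite{ggmt2} the letter $\D$ is used for a different quantity, the multidistance.)

\begin{theorem}\label{entropy}
Let $G$ be a finite abelian group of torsion $m$, and let $0<\beta\leq1$. Let $X$ be a $G$-valued random variable such that
\begin{equation}\label{hyp}
\H[X\bmod H]\geq\beta\log[G:H]\qquad\text{for every subgroup }H\leq G.
\end{equation}
Then every $G$-valued random variable $Y$ independent of $X$ satisfies
\[ \D[X+Y]\leq(1-\gamma)\D[Y],\qquad\gamma=e^{-O(m^9/\beta)}. \]
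\end{theorem}

When $Y$ is uniform on $H$, the conclusion is just~\eqref{hyp} with $\gamma$ in place of $\beta$. So dimension-free contraction holds for all $Y$ as soon as it holds for subgroups. By Pinsker's inequality, the random walk with step $X$ then mixes in $O_{m,\beta}(\log\log 4|G|)$ steps.

The difficult case of Theorem~\ref{entropy} is that in which $Y$ is far closer to uniform than $X$ is. We then replace $Y$ by an object $Y^{(J)}$, the entropic counterpart of the intersection of $J$ random translates of a set. Adding $X$ gains at most $J$ times as much entropy on $Y^{(J)}$ as on $Y$, and the gain is large for trivial reasons once $\D[Y^{(J)}]$ is much larger than $\D[X]$. The task is therefore to show that $\D[Y^{(J)}]$ grows linearly in $J$ unless a subgroup prevents it.

We measure the failure of linear growth by an \emph{intersection defect}, a dual of the multidistance. As in~\cite{ggmt2}, we study it by means of an $m\times m$ array of independent copies. The endgame there uses three linear forms in the array. Ours translates the array in the directions $i$, $\psi(j)$ and $i+\psi(j)$, for two choices of $\psi$.

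Several other ideas are borrowed. The use of a sample modulo translation goes back to Croot and Sisask~\cite{cs}, and spreadness was put to use in this subject by Kelley and Meka~\cite{km}. Our tree of sums and fibres is the polarization process of Ar\i kan~\cite{arikan}. Cohen and Zakharov~\cite{cz} used the endgame of~\cite{ggmt1} far from the regime of small doubling, together with a passage from subgroups depending on a fibre to a single subgroup; Lemma~\ref{local} plays that role here. The filtration in Proposition~\ref{contract} is of Harder--Narasimhan type.

\subsection{Notation and terminology}
Implied constants are absolute unless they carry a subscript. Logarithms are natural, and random variables take finitely many values. We write $\H$ and $\I$ for entropy and mutual information, and $U_H$ for a uniform element of $H$. The Ruzsa distance is
\[ \dist XY\coloneqq\H[X'-Y']-\tfrac12\H[X]-\tfrac12\H[Y], \]
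where $X',Y'$ are independent copies of $X,Y$.

Besides the covering theorem quoted above, we use two facts from~\cite{ggmt2}. The first is the entropic form of Marton's conjecture~\cite[Theorem 1.3]{ggmt2}: there is an absolute constant $C_0$ such that, for any random variables $X,Y$ in a finite abelian group of torsion $m$, some subgroup $L$ satisfies
\begin{equation}\label{pfr}
\dist X{U_L}\leq C_0m^3\dist XY.
\end{equation}
The second is the Kaimanovich--Vershik--Madiman inequality~\cite[Proposition A.1]{ggmt2}: for independent $Y,X_1,\dots,X_k$,
\begin{equation}\label{kv}
\H[Y+X_1+\dots+X_k]-\H[Y]\leq\sum_{i=1}^k\bigl(\H[Y+X_i]-\H[Y]\bigr).
\end{equation}
Until the appendices, $G$ is a finite abelian group of torsion $m$, and $R\coloneqq\Z/m\Z$.

\section{Sources and their deficiencies}

We shall need to carry conditioning along with our random variables.

\begin{definition}
A \emph{source} on $G$ is a $G$-valued random variable $X$ together with a further random variable $S$, its \emph{label}. We denote it by $(X|S)$, or just by $X$. For subgroups $H\leq H'\leq G$, put
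\[ \D_{H'/H}[X]\coloneqq\log[H':H]-\H[X\bmod H\mid X\bmod H',\,S]\geq0. \]
We abbreviate $\D_{H/\{0\}}$ to $\D_H$, and $\D_G$ to $\D$. The source is \emph{$\eps$-spread} if $\D_{G/H}[X]\leq\eps\log[G:H]$ for every $H\leq G$.
\end{definition}

The chain rule gives $\D_{H'/H}=\D_{H'}-\D_H$. Nothing below is affected by adding a function of $S$ to $X$, or by replacing $S$ with a label carrying the same information, and we identify sources that differ in these ways. The source $X\pm Y$ is formed from independent copies of the two sources, and it carries both labels.

A source $X$ induces a source $X_{H'/H}$ on $H'/H$: append $X\bmod H'$ to the label, subtract a fixed representative of this coset from $X$, and reduce modulo $H$. Its deficiencies are those of $X$ between the corresponding subgroups. We write $X_H$ for $X_{H/\{0\}}$.

\begin{lemma}\label{basic}
Let $X,Y$ be sources on $G$, let $H\leq H'\leq G$, and let $L\leq G$.
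\begin{enumerate}[label=\textup{(\roman*)}]
\item $\D_{H'+L}[X]-\D_{H'}[X]\leq\D_{H+L}[X]-\D_H[X]$.
\item $\D_{H'/H}[X\pm Y]\leq\D[X_{H'/H}\pm Y_{H'/H}]\leq\min(\D_{H'/H}[X],\D_{H'/H}[Y])$.
\item If $X$ has trivial label, then $\D_L[X]+\H[X\bmod L]=2\dist X{U_L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{formula}
\D_L[X]=\log|L|-\H[X|S]+\H[X\bmod L\mid S].
\end{equation}
The reductions of $X$ modulo $L_1$ and $L_2$ jointly determine its reduction modulo $L_1\cap L_2$, and each determines its reduction modulo $L_1+L_2$. Since $|L_1||L_2|=|L_1\cap L_2||L_1+L_2|$, submodularity of entropy gives
\[ \D_{L_1+L_2}[X]+\D_{L_1\cap L_2}[X]\leq\D_{L_1}[X]+\D_{L_2}[X]. \]
Taking $L_1=H'$ and $L_2=H+L$, whose intersection contains $H$, we get (i).

For (ii), start from the entropy in the definition of $\D_{H'/H}[X\pm Y]$. Condition it further, first on $X\bmod H'$ and $Y\bmod H'$ separately, and then on one of $X,Y$. Part (iii) follows from~\eqref{formula} and the identity $\H[X-U_L]=\log|L|+\H[X\bmod L]$.
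\end{proof}

For a submodule $E\leq R^N$ and a subgroup $H\leq G$, let $EH\leq G^N$ be generated by the vectors $eh=(e(1)h,\dots,e(N)h)$ with $e\in E$ and $h\in H$.

A \emph{recipe of order $N$} consists of an ordered basis $e_1,\dots,e_N$ of $R^N$ and an index $r$. To apply it to a source $X$, let $\mathbf X=(X_1,\dots,X_N)$ consist of $N$ independent copies with their labels, and write $\mathbf X=\sum_se_sZ_s$ with $Z_s\in G$. The output is $Z_r$, labelled by the $N$ original labels and by $Z_{r+1},\dots,Z_N$. With $E_s\coloneqq\langle e_1,\dots,e_s\rangle$, the output $Z$ satisfies
\begin{equation}\label{recipe}
\D_L[Z]=\D_{E_{r-1}G+e_rL}[\mathbf X]-\D_{E_{r-1}G}[\mathbf X]\qquad(L\leq G).
\end{equation}
A recipe of order $N$ followed by one of order $N'$ is a recipe of order $NN'$, as one sees by ordering the tensor product of the two bases lexicographically.

The case that matters is $e_1=(1,\dots,1)$, with $e_s$ the $s$th coordinate vector for $s\geq2$. For $r=1$ the output is the \emph{$N$-fold intersection}
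\[ X^{(N)}\coloneqq(X_1\mid X_2-X_1,\dots,X_N-X_1,\ \text{labels}). \]
Clearly $(X^{(N)})^{(N')}=X^{(NN')}$. As $\D[X^{(N)}]=\D_{e_1G}[\mathbf X]$, we have
\begin{equation}\label{restrict}
\D[(X_H)^{(N)}]\leq\D[X^{(N)}]\leq N\D[X]\qquad(H\leq G).
\end{equation}
When $N=m$ we call the outputs for $r=1,\dots,m$ the \emph{children} $X^{[1]},\dots,X^{[m]}$ of $X$. Thus $X^{[1]}=X^{(m)}$, and $X^{[r]}=X-X^{(m-r+1)}$ for $r\geq2$. By~\eqref{recipe},
\begin{equation}\label{martingale}
\sum_{r=1}^m\D[X^{[r]}]=m\D[X].
\end{equation}

By passing to a subgroup, we can make the outputs of many recipes spread at once.

\begin{lemma}\label{regular}
Let $X$ be a source on $G$. Suppose that we are given finitely many recipes, of orders $N_b$, and numbers $\eps_b>0$. Then there is $H\leq G$ with
\[ \log[G:H]\leq\D[X]\sum_bN_b/\eps_b \]
such that, for each $b$, the $b$th recipe applied to $X_H$ gives an $\eps_b$-spread source on $H$.
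\end{lemma}

\begin{proof}
In the notation of the $b$th recipe, let $u_b(H)\coloneqq\D_{E_rH}[\mathbf X]$. This is increasing in $H$ and lies between $0$ and $N_b\D[X]$. Choose $H$ to minimize $\log[G:H]+\sum_bu_b(H)/\eps_b$. Comparison with $G$ gives the bound on the index. Comparison with $L\leq H$ gives $u_b(H)-u_b(L)\leq\eps_b\log[H:L]$ for each $b$. By~\eqref{recipe}, applied to $X_H$, the output $Z$ satisfies
\[ \D_{H/L}[Z]=\D_{E_rH}[\mathbf X]-\D_{E_{r-1}H+e_rL}[\mathbf X]\leq u_b(H)-u_b(L).\qedhere \]
\end{proof}

\section{Induction on the intersection defect}

\begin{definition}
The \emph{intersection defect} of a source $X$ is
\[ \delta[X]\coloneqq m\D[X]-\D[X^{(m)}]=\sum_{r=2}^m\D[X^{[r]}]. \]
\end{definition}

By~\eqref{martingale}, passing to a random child preserves the deficiency on average. Our key technical result says that, in the presence of spreadness, it increases the defect.

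\begin{proposition}\label{increment}
Let $\eta\coloneqq c/m^5$, where $c>0$ is a sufficiently small absolute constant. If $X$ is a source such that $X^{(m)}$ is $\eps$-spread, then
\[ \frac1m\sum_{r=1}^m\delta[X^{[r]}]\geq(1+\eta)\delta[X]-\eps\D[X]. \]
\end{proposition}

This is proved in Sections~\ref{chain-sec} and~\ref{main-sec}. In the present section we assume it and deduce Theorem~\ref{entropy}. We may suppose that $\eta\leq1/(3m)$. The first consequence is that spread sources have small defect.

\begin{proposition}\label{small}
Let $t\geq1$ be an integer. If $X$ is $m^{-4t}$-spread, then
\[ \delta[X]\leq2\eta^{-1}(1+\eta)^{-t}\D[X]. \]
\end{proposition}

\begin{proof}
Put $D\coloneqq\D[X]$ and $\eps\coloneqq m^{-t}$. The $m^i$ descendants of a source in generation $i$ are given by recipes of order $m^i$. By Lemma~\ref{regular} there is $H$ with $\log[G:H]\leq2m^{3t}D$ such that all descendants of $X_H$ in generations $1,\dots,t$ are $\eps$-spread. Since $X$ is $m^{-4t}$-spread, $\D_{G/H}[X]\leq2\eps D$.

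Let $\delta_i$ be the average defect in generation $i$. The average deficiency in each generation is $\D[X_H]\leq D$. Hence $\delta_t\leq mD$, and Proposition~\ref{increment} gives
\[ \delta_{i+1}-\eps D/\eta\geq(1+\eta)(\delta_i-\eps D/\eta)\qquad(0\leq i<t). \]
Therefore $\delta[X_H]=\delta_0\leq\eps D/\eta+m(1+\eta)^{-t}D$. By~\eqref{restrict},
\[ \delta[X]\leq\delta[X_H]+m\D_{G/H}[X]\leq(\eta^{-1}+3m)(1+\eta)^{-t}D.\qedhere \]
\end{proof}

Let $t_0$ be the least integer with $(1+\eta)^{t_0}\geq64\eta^{-2}$, and set
\[ \theta_0\coloneqq\frac{m^{-4t_0}}{12},\qquad\eps_0\coloneqq\frac{\theta_0}{4m}. \]
Since $t_0\ll m^5\log m$, we have $\eps_0=e^{-O(m^6)}$.

Next we obtain linear growth for long intersections. Many scales are involved, but the losses are summable because the small scales are cheap to make very spread.

\begin{proposition}\label{linear}
Let $J=m^s$ with $s\geq0$ an integer. If $Y$ is $(\theta_0/J)$-spread, then $\D[Y^{(J)}]\geq\frac12J\D[Y]$.
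\end{proposition}

\begin{proof}
Put $D\coloneqq\D[Y]$ and $\tau_i\coloneqq t_0+\lfloor(s-i)/8\rfloor$ for $0\leq i<s$. By Lemma~\ref{regular} there is $H$ such that $W_i\coloneqq(Y_H)^{(m^i)}$ is $m^{-4\tau_i}$-spread for $0\leq i<s$, and
\[ \log[G:H]\leq D\sum_{i<s}m^{i+4\tau_i}\leq m^{4t_0}JD\sum_{u\geq1}m^{-u/2}\leq3m^{4t_0}JD. \]
The spreadness of $Y$ gives $\D_{G/H}[Y]\leq D/4$, so $\D[Y_H]\geq3D/4$. By telescoping, Proposition~\ref{small} and the bound $\D[W_i]\leq m^iD$,
\begin{align*}
\D[Y_H]-\frac{\D[(Y_H)^{(J)}]}J=\sum_{i<s}\frac{\delta[W_i]}{m^{i+1}}
&\leq\frac{2D}{\eta m}\sum_{i<s}(1+\eta)^{-\tau_i}\\
&\leq16\eta^{-2}(1+\eta)^{-t_0}D\leq\frac D4.
\end{align*}
The claim now follows from~\eqref{restrict}.
\end{proof}

We can now treat steps that are sufficiently spread.

\begin{proposition}\label{contract}
If $X$ is an $\eps_0$-spread source on $G$, then $\D[X+Y]\leq\frac34\D[Y]$ for every source $Y$ on $G$.
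\end{proposition}

\begin{proof}
For any two sources on a group, write
\[ \Gamma[X;Y]\coloneqq\D[Y]-\D[X+Y]=\I[X:X+Y\mid\text{labels}]. \]
Let $Y_1',\dots,Y_J'$ be independent copies of $Y$. Their differences are independent of $X$ given the labels, so
\[ \Gamma[X;Y^{(J)}]=\I[X:(X+Y_1',\dots,X+Y_J')\mid\text{labels}]\leq J\,\Gamma[X;Y] \]
by subadditivity of entropy. Together with Lemma~\ref{basic}(ii), this gives
\begin{equation}\label{amplify}
J\,\Gamma[X;Y]\geq\D[Y^{(J)}]-\D[X].
\end{equation}

We split $G$ into layers, each with its own value of $J$. Put $H_{-1}\coloneqq G$. For $i\geq0$, choose $H_i$ among the subgroups $H\leq H_{i-1}$ to minimize
\[ \D_H[Y]+\theta_0m^{-i}\log[H_{i-1}:H]. \]
Let $X_i,Y_i$ be the sources induced on $H_{i-1}/H_i$, let $x_i,y_i$ be their deficiencies, and put $n_i\coloneqq\log[H_{i-1}:H_i]$ and $J_i\coloneqq m^{\max(i-1,0)}$. Comparing $H_i$ with $H_{i-1}$ and with $\{0\}$, we find that
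\begin{equation}\label{slopes}
y_i\geq\theta_0m^{-i}n_i,\qquad\D_{H_i}[Y]\leq\theta_0m^{-i}\log|G|.
\end{equation}
For $i\geq1$, the minimality of $H_{i-1}$ shows that $Y_i$ is $(\theta_0/J_i)$-spread. Thus Proposition~\ref{linear} and~\eqref{amplify} give
\[ \Gamma[X_i;Y_i]\geq y_i/2-x_i/J_i. \]
For $i=0$ this follows directly from~\eqref{amplify}. Applying Lemma~\ref{basic}(ii) to the layers $i\leq u$ and to $H_u$, we obtain
\[ \Gamma[X;Y]\geq\sum_{i=0}^u\Gamma[X_i;Y_i]\geq\sum_{i=0}^u\Bigl(\frac{y_i}2-\frac{x_i}{J_i}\Bigr). \]

The spreadness of $X$ says that $\sum_{i\leq v}x_i=\D_{G/H_v}[X]\leq\eps_0\sum_{i\leq v}n_i$ for every $v$. Since $1/J_i$ is non-increasing, partial summation and~\eqref{slopes} give
\[ \sum_{i=0}^u\frac{x_i}{J_i}\leq\eps_0\sum_{i=0}^u\frac{n_i}{J_i}\leq\frac{\eps_0m}{\theta_0}\sum_{i=0}^uy_i=\frac14\sum_{i=0}^uy_i. \]
Hence $\Gamma[X;Y]\geq\frac14(\D[Y]-\D_{H_u}[Y])$. Now let $u\to\infty$ and use~\eqref{slopes} again.
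\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy} assuming Proposition~\ref{increment}]
Condition~\eqref{hyp} is preserved on passing to a quotient of $G$, and on adding an independent variable. Suppose that $Z$ satisfies it on a quotient $Q$ of $G$, and let $Z'$ be an independent copy. Let $L\leq Q$ be given by~\eqref{pfr} for the pair $Z,-Z$. By Lemma~\ref{basic}(iii),
\begin{align*}
\D[Z]\leq\D_L[Z]+\log[Q:L]&\leq2\beta^{-1}\dist Z{U_L}\\
&\leq2C_0m^3\beta^{-1}\bigl(\D[Z]-\D[Z+Z']\bigr).
\end{align*}
So doubling the number of summands multiplies the deficiency in every quotient by at most $\exp(-\beta/(2C_0m^3))$. The initial deficiency in $Q$ is at most $\log|Q|$. It follows that the sum of $k$ independent copies of $X$ is $\eps_0$-spread for some $k$ with
\[ \log k\ll m^3\beta^{-1}\log(1/\eps_0)\ll m^9/\beta. \]
By Proposition~\ref{contract} and~\eqref{kv}, we have $k(\D[Y]-\D[X+Y])\geq\frac14\D[Y]$. Take $\gamma=1/(4k)$.
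\end{proof}

\section{The intersection chain rule}\label{chain-sec}

Fix a source $X$, and let $\mathbf X=(X_{i,j})_{i,j\in R}$ be an array of independent copies of it. We regard elements of $R^{R\times R}$ as functions of $(i,j)$. For a module $E$ of such functions, put $f(E)\coloneqq\D_{EG}[\mathbf X]$. Then $f$ is increasing and invariant under permutations of $R\times R$. By Lemma~\ref{basic}(i),
\begin{equation}\label{returns}
f(E'+F)-f(E')\leq f(E+F)-f(E)\qquad(E\subseteq E').
\end{equation}
For a collection $\mathcal A$ of functions, put $g(\mathcal A)\coloneqq f(\langle1,\mathcal A\rangle)-f(\langle1\rangle)$. By~\eqref{returns}, $g$ is subadditive under unions.

Let $\cR$ be the module of functions of $i$ alone, and $\cC$ the module of functions of $j$ alone. The quantity
\[ \cI\coloneqq g(\cR)+g(\cC)-g(\cR\cup\cC) \]
measures the dependence between translations of the rows and translations of the columns. Two applications of~\eqref{returns} show that
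\begin{equation}\label{mono}
g(\phi)+g(\psi)-g(\phi,\psi)\leq\cI\qquad(\phi\in\cR,\ \psi\in\cC).
\end{equation}
The next lemma is the counterpart of the multidistance chain rule in~\cite[Section 4]{ggmt2}.

\begin{lemma}\label{chain}
We have $\sum_{r=1}^m\delta[X^{[r]}]\geq m\delta[X]+\cI$.
\end{lemma}

\begin{proof}
View the basis $e_1=1,e_2,\dots,e_m$ that defines the children as a basis of $\cR$, and let $E_r=\langle e_1,\dots,e_r\rangle$ as before. Let $F_r$ be the module of functions $\sum_{s\leq r}e_s(i)\psi_s(j)$, with the $\psi_s$ arbitrary. Thus $F_0=0$ and $F_1=\cC$. Applying the recipe for the $r$th child to each column gives $m$ independent copies of $X^{[r]}$, so
\[ \D[(X^{[r]})^{(m)}]=f(F_{r-1}+\langle e_r\rangle)-f(F_{r-1}) \]
by~\eqref{recipe}. For $r=1$ this equals $f(\langle1\rangle)$. For $r\geq2$ we have $\cC+E_{r-1}\subseteq F_{r-1}$, so by~\eqref{returns} it is at most $f(\cC+E_r)-f(\cC+E_{r-1})$. Summing over $r$,
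\[ \sum_{r=1}^m\D[(X^{[r]})^{(m)}]\leq f(\langle1\rangle)+f(\cC+\cR)-f(\cC)=f(\cR)-\cI. \]
The rows are independent, so $f(\cR)=m\D[X^{(m)}]$. Subtracting the last inequality from $m$ times~\eqref{martingale} proves the lemma.
\end{proof}

\section{The main argument}\label{main-sec}

In view of Lemma~\ref{chain}, we need a lower bound for $\cI$. If $\cI$ is small, we shall find subgroups that account for the deficiency of a certain difference of two sources. These subgroups depend on the label, so we first show that spreadness rules out even such local structure.

\subsection{Local subgroups}
Put $\kappa\coloneqq1/(2m)$. For a source $(Z|S)$ write $Z_s\coloneqq(Z\mid S=s)$, and define
\[ \Phi[Z|S]\coloneqq\sum_s\P(S=s)\min_{L\leq G}\bigl(\D_L[Z_s]+\kappa\log[G:L]\bigr). \]
As usual, we omit the label when it is understood.

\begin{lemma}\label{local}
Let $V,W$ be sources on $G$, with $W$ being $\eps$-spread. Then
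\[ \D[V-W]\leq\Phi[V-W]+\eps\kappa^{-1}\D[V]. \]
\end{lemma}

\begin{proof}
Fix a value $s$ of the label of $V$, and let $H$ minimize $\D_H[V_s]+\kappa\log[G:H]$. Then $\log[G:H]\leq\kappa^{-1}\D[V_s]$, and for every $L\leq G$,
\[ \D_{H/(H\cap L)}[V_s]\leq\kappa\log[H:H\cap L]\leq\kappa\log[G:L]. \]
Let $s'$ be a value of the label of $W$, and put $Z\coloneqq V_s-W_{s'}$. By Lemma~\ref{basic}(ii),
\begin{align*}
\D[Z]&=\D_{G/H}[Z]+\D_{H/(H\cap L)}[Z]+\D_{H\cap L}[Z]\\
&\leq\D_{G/H}[W_{s'}]+\kappa\log[G:L]+\D_L[Z].
\end{align*}
Minimize over $L$, and average over $s'$. Since $H$ does not depend on $s'$, the first term on the right averages to $\D_{G/H}[W]\leq\eps\kappa^{-1}\D[V_s]$. Finally, average over $s$.
\end{proof}

The next lemma produces local subgroups, and transfers them between weakly dependent variables.

\begin{lemma}\label{pair}
Let $a,b$ be $G$-valued random variables, not necessarily independent. Then
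\begin{align}
\Phi[a|b]&\leq\kappa\D[a|b]+C_0m^3\bigl(6\H[a-b]-3\H[a]-3\H[b]+8\I[a:b]\bigr),\label{produce}\\
\Phi[b|a]&\leq\Phi[a|b]+\H[a-b]-\H[b]+2\I[a:b].\label{move}
\end{align}
\end{lemma}

\begin{proof}
Write $I\coloneqq\I[a:b]$. Form a Markov chain $a',b,a,b'$ in which $(a',b)$ and $(a,b')$ have the same distribution as $(a,b)$. Its total entropy is $2\H[a]+2\H[b]-3I$.

For~\eqref{produce} we use Tao's entropic Balog--Szemer\'edi--Gowers argument~\cite{tao}. The pair $(a',b')$ and the triple $(a'-b,a-b,a-b')$ each determine $a'-b'$, and together they determine the whole chain. By submodularity,
\[ \H[a'-b']\leq3\H[a-b]-\H[a]-\H[b]+3I. \]
Given $(a,b)=(x,y)$, the variables $a',b'$ are independent copies of $(a\mid b=y)$ and $(b\mid a=x)$. The average Ruzsa distance between these two variables is therefore
\[ \H[a'-b'\mid a,b]-\tfrac12\H[a|b]-\tfrac12\H[b|a]\leq3\H[a-b]-\tfrac32\H[a]-\tfrac32\H[b]+4I. \]
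Next, for any random variable $Z$ and subgroup $L$ we have $\log[G:L]\leq\D[Z]+\H[Z\bmod L]$. Since $\kappa\leq1$, Lemma~\ref{basic}(iii) gives
\[ \D_L[Z]+\kappa\log[G:L]\leq\kappa\D[Z]+2\dist Z{U_L}. \]
Apply this to $Z=(a\mid b=y)$, with $L$ supplied by~\eqref{pfr} for the pair $Z$, $(b\mid a=x)$. Averaging over $(x,y)$ gives~\eqref{produce}.

For~\eqref{move}, let $L=L(b')$ be the random subgroup attaining the minima in $\Phi[a|b']=\Phi[a|b]$. Let a bar denote reduction modulo $L$, and put
\[ p\coloneqq\E\log|L|-\H[a\mid\bar a,b'],\qquad q\coloneqq\E\log|L|-\H[b\mid\bar b,a,b']. \]
Then $\Phi[a|b]=p+\kappa\E\log[G:L]$. Given $a$, the variables $b$ and $b'$ are independent, so $\Phi[b|a]\leq q+\kappa\E\log[G:L]$. The same independence gives $\I[a:b\mid\bar a,b']\leq\I[a:b\mid b']\leq I$. Hence
\begin{align*}
\H[a-b]&\geq\H[\bar a-\bar b\mid b']+\H[a-b\mid\bar a-\bar b,b']\\
&\geq\H[\bar b\mid a,b']+\H[a\mid\bar a,b,b']\\
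&\geq\H[\bar b\mid a,b']+\H[a\mid\bar a,b']-I\\
&=\H[b|a]+q-p-I.
\end{align*}
Thus $q-p\leq\H[a-b]-\H[b]+2I$, which gives~\eqref{move}.
\end{proof}

Both inequalities are linear in the quantities involved. By averaging, they remain true when every term is conditioned on a further random variable.

\subsection{The endgame}
We return to the array $\mathbf X$ of Section~\ref{chain-sec}. Let $\psi$ be either of the functions $j$ and $1_{j\neq0}$. The values of $1,i,\psi$ at $(0,0),(1,0),(0,1)$ form a unitriangular matrix, so these three functions extend to a basis of $R^{R\times R}$. In this basis write
\[ \mathbf X=1\cdot z+i\cdot a+\psi\cdot b+\cdots, \]
and let $\Omega$ consist of all the labels and all the coefficients other than $z,a,b$. From the definition of $g$,
\begin{gather*}
\D[a\mid b,\Omega]=g(i),\qquad\D[b\mid a,\Omega]=g(\psi),\qquad\D[a\mid a-b,\Omega]=g(i+\psi),\\
2\log|G|-\H[a,b\mid\Omega]=g(i,\psi).
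\end{gather*}
The map $(i,j)\mapsto(i+\psi(j),j)$ permutes the entries of the array, so $g(i+\psi)=g(i)$. This is the reason for indexing the array by $\Z/m\Z$. Using~\eqref{mono} as well, we deduce that
\begin{equation}\label{facts}
\H[a-b\mid\Omega]=\H[b\mid\Omega],\qquad\I[a:b\mid\Omega]=g(i)+g(\psi)-g(i,\psi)\leq\cI.
\end{equation}

The source $T\coloneqq(a\mid b,\Omega)$ is the same for both choices of $\psi$. Indeed, in either case its label amounts to the original labels together with $\mathbf X\bmod\langle1,i\rangle G$, and the two versions of $a$ differ by a function of this label.

First take $\psi=j$. Then $g(j)=g(i)$, so $\H[a|\Omega]=\H[b|\Omega]$. By~\eqref{produce} and~\eqref{facts},
\begin{equation}\label{slope}
\Phi[T]\leq\kappa g(i)+8C_0m^3\cI.
\end{equation}

Now take $\psi=1_{j\neq0}$. Besides the original labels, $(a,\Omega)$ records exactly the differences among the $m$ entries with $j=0$, and the differences among the other $m^2-m$ entries. Up to a function of these, $b$ is an entry of the second kind minus an entry of the first kind. Therefore
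\[ (b\mid a,\Omega)=X^{(m^2-m)}-X^{(m)}. \]
Let $d\coloneqq g(1_{j\neq0})=g(1_{j=0})$ be the deficiency of this source.

\begin{proof}[Proof of Proposition~\ref{increment}]
We compare $d$ with $g(i)$ and with $\delta[X]$. The function $j$ is a linear combination of the indicators of $m-1$ columns, so by symmetry and subadditivity
\[ g(i)=g(j)\leq(m-1)d. \]
For $r\geq2$, the source $X^{(m)}-X^{(m^2-m)}$ is obtained from $X^{[r]}=X-X^{(m-r+1)}$ by enlarging the label. Hence $\D[X^{[r]}]\leq d$, and so $\delta[X]\leq(m-1)d$.

Since $X^{(m)}$ is $\eps$-spread, Lemma~\ref{local} and~\eqref{restrict} give
\[ d\leq\Phi[X^{(m^2-m)}-X^{(m)}]+2m^3\eps\D[X]. \]
By~\eqref{move}, \eqref{facts} and~\eqref{slope},
\[ \Phi[X^{(m^2-m)}-X^{(m)}]\leq\Phi[T]+2\cI\leq\tfrac12d+(8C_0m^3+2)\cI. \]
It follows that $\delta[X]\leq C_1m^4(\cI+\eps\D[X])$ for an absolute constant $C_1$. If $c\leq1/C_1$, then $\cI/m\geq\eta\delta[X]-\eps\D[X]$, and Lemma~\ref{chain} finishes the proof.
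\end{proof}

\appendix

\section{From entropy contraction to sumsets}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Among all $x\in G$ and $H\leq H_0$, choose a pair maximizing $|A\cap(x+H)|/|H|^\beta$, and put $B\coloneqq(A-x)\cap H$. Some coset of $H_0$ contains at least $|A|/M$ elements of $A$, so
\[ |H|^{1-\beta}\geq\frac{|B|}{|H|^\beta}\geq\frac{|A|}{M|H_0|^\beta}\geq\frac{|H_0|^{1-\beta}}M. \]
It follows that $|B|\geq|H|/M$, that $[H_0:H]\leq M^{1/(1-\beta)}$, and that
\[ |A|/|B|\leq M[H_0:H]^\beta\leq M^{1+2\beta}. \]
If $A$ meets $N$ cosets of $H$, then $N|B|\leq|A+B|\leq K|A|$. So $N\leq KM^{1+2\beta}$.

By maximality, a coset of a subgroup $L\leq H$ contains at most $[H:L]^{-\beta}|B|$ elements of $B$. A uniform element of $B$ therefore satisfies~\eqref{hyp} in the group $H$, and its deficiency is at most $\log M$. By Theorem~\ref{entropy}, the sum of $\ell$ independent copies has deficiency at most $(1-\gamma)^{\ell-1}\log M$. This sum is supported on $\ell B$, so $|\ell B|\geq M^{-(1-\gamma)^{\ell-1}}|H|$. Finally, $\ell A$ contains a translate of $\ell B$.
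\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\cite[Theorem 1.1]{ggmt2} we may apply Theorem~\ref{transfer} with $M=(2K)^{O(m^3)}$ and $\beta=\frac12$. The resulting $H$ has the required size and covering number. For some
\[ \ell\ll\gamma^{-1}\log\log(4M)\leq e^{O(m^9)}\log\log(4K), \]
the set $\ell A$ contains more than half of a coset of $H$. It then meets its translate by any $h\in H$, so $H\subseteq\ell A-\ell A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Let $S$ be uniform on $\{1,\dots,\ell\}$, and let $X$ be uniform on $A_S$, with label $S$. Then $\D[X]\leq\log(1/\alpha)$. By Lemma~\ref{regular}, applied with the identity recipe of order $1$, there is a subgroup $H$ of index at most $\alpha^{-2/\eps_0}$ such that $X_H$ is $(\eps_0/2)$-spread. Deficiencies are averages of non-negative quantities. So if we condition $S$ to lie in any set of at least $\ell/2$ indices, the resulting source on $H$ is $\eps_0$-spread and has deficiency at most $2\log(1/\alpha)$.

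Suppose that at least half of the indices are unused, and condition $S$ to be unused. By fixing a suitable value of the label of $X_H$, we obtain an $H$-valued variable of deficiency at most $2\log(1/\alpha)$, supported on a translate of an unused $A_i$. Moreover, given any $H$-valued $Y$, Proposition~\ref{contract} lets us fix the label so that adding the resulting variable to $Y$ multiplies its deficiency by at most $\frac34$.

Using up $u\ll\log\log(4/\alpha)$ indices in this way, we reach a variable of deficiency less than $\log2$. The sum of the corresponding sets contains more than half of a coset of $H$. If $\ell\geq4u$ we can do this twice, with disjoint sets of indices, and the sum of all $2u$ sets contains a whole coset of $H$. Adding the remaining sets preserves this property.
\end{proof}

\section{Limits of the method}\label{examples}

Our first example shows that logarithmically many summands in the deficiency are needed for equidistribution, whichever subgroup of polynomial index is used. It is a simple relative of the example of Hosseini, Kelley and Lovett~\cite[Theorem 4]{hkl}, who treat a fixed number of summands.

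\begin{proposition}
For each $C\geq1$ there are $\F_2^n$-valued random variables $X$, with $\D[X]$ arbitrarily large, that have the following property. Let $\Sigma_\ell$ be the sum of $\ell$ independent copies of $X$. If $\log[\F_2^n:H]\leq C\D[X]$ and $\D_H[\Sigma_\ell]\leq1$, then $\ell\gg_C\log\D[X]$.
\end{proposition}

\begin{proof}
Let $X$ have independent coordinates with $\E(-1)^{X_i}=\rho$. A bit of bias $\rho$ has deficiency $\varphi(\rho)\in[\rho^2/2,\rho^2]$. Thus $\D[X]=n\varphi(\rho)$, and we can fix $\rho=\rho(C)>0$ so that every admissible $H$ has codimension $r\leq n/2$. The coordinates of $\Sigma_\ell$ are independent, with bias $\rho^\ell$. Choose $r$ coordinate vectors that are independent modulo $H$. Conditioning on the other coordinates shows that $\D_{\F_2^n/H}[\Sigma_\ell]\leq r\varphi(\rho^\ell)$. Hence $\D_H[\Sigma_\ell]\geq n\rho^{2\ell}/4$, and the claim follows for large $n$.
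\end{proof}

One might still hope that, under~\eqref{hyp}, boundedly many copies of the \emph{support} of $X$ add up to the whole group. By the proof of Theorem~\ref{transfer}, this would give Theorem~\ref{main} with bounded $\ell$. It is false, even under a stronger hypothesis. The construction iterates one of Lovett, Solomon and Zhang~\cite{lsz} for intersecting set systems.

\begin{proposition}
For every $k\geq1$ and $\eps>0$ there are $n$ and an $\F_2^n$-valued random variable $X$, with support $A$, such that $kA\neq\F_2^n$ and
\[ \P(X\in x+H)\leq[\F_2^n:H]^{-(1-\eps)} \]
for every coset $x+H$.
\end{proposition}

\begin{proof}
Build a rooted tree of depth $k$ from the bottom up, as follows. If the children of a vertex $v$ each have $n_v$ leaves below them, we give $v$ at least $k2^{n_v}/(\eps\log2)$ children. Index the coordinates by the leaves. Let each internal vertex independently mark a uniformly random child, and let $S$ be the set of leaves lying at or below a marked vertex. Let $X$ be uniform among the vectors that vanish on $S$.

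Given $k$ markings, descend from the root, following the $j$th marking at the $j$th step. The leaf reached lies in all $k$ of the sets $S$. Hence $kA$ does not contain the all-ones vector.

Let $H$ have codimension $r$, and let $I$ be a set of $r$ leaves whose coordinate vectors are independent modulo $H$. Then $\P(X\in x+H)\leq2^{-r}\E2^{|S\cap I|}$. Let $I_v$ be the part of $I$ below $v$, and let $u_v$ be the number of elements of $I$ at or below the marked child of $v$. The $u_v$ are independent, $|S\cap I|\leq\sum_vu_v$, and
\[ \E2^{u_v}\leq1+2^{n_v}\E u_v\leq2^{\eps|I_v|/k}. \]
The sum of $|I_v|$ over the internal vertices is $kr$, so $\E2^{|S\cap I|}\leq2^{\eps r}$.
\end{proof}

\end{document}
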